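\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{counterex}[thm]{Counter-example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cm}{\mathcal M}
\newcommand{\ce}{\mathcal E}
\newcommand{\co}{\mathcal O}
\newcommand{\gr}{\mathfrak r}
\newcommand{\na}{\nabla}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\aro}{\longrightarrow}
\newcommand{\pos}[2]{#1\llbracket#2\rrbracket}
\newcommand{\lau}[2]{#1(\!(#2)\!)}
\newcommand{\mcrs}{\mathbf{MC}_{\rm rs}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Rep}{\mathrm{Rep}}
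\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\eul}{\mathrm{eul}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\br}{\mathbf r}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Connections with parameters and finite vectors]{Regular-singular connections with parameters by means of finite vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an algebraically closed field of characteristic zero and $R=\pos C{t_1,\ldots,t_r}/I$. Hai, dos Santos and T\^am proved that regular-singular connections over $\lau Rx$, regular-singular connections over $\PP^1_R\smallsetminus\{0,\infty\}$, and representations of $\ZZ$ on finite $R$-modules form equivalent categories. We give a short proof which works directly over $R$. It rests on the vectors annihilated by a monic polynomial in the connection operator. The equivalence between the two kinds of connections is obtained for every noetherian local $\QQ$-algebra.
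\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the two main results of Hai, dos Santos and T\^am in \cite{HdST}. Let $C$ be an algebraically closed field of characteristic zero, and let $(R,\gr)$ be a complete noetherian local $C$-algebra with residue field $C$. The first result \cite[Corollary 9.7]{HdST} is an equivalence of $R$-linear tensor categories
\[\tag{$*$}
\begin{array}{c}\text{regular-singular connections}\\ \text{over $\lau Rx$}\end{array}
\stackrel\sim\aro
\begin{array}{c}\text{representations of $\ZZ$}\\ \text{on finite $R$-modules.}\end{array}
\]
The second \cite[Theorem 10.1]{HdST} says that restriction is an equivalence
\[\tag{$**$}
\begin{array}{c}\text{regular-singular connections}\\ \text{over $\PP^1_R\smallsetminus\{0,\infty\}$}\end{array}
\stackrel\sim\aro
\begin{array}{c}\text{regular-singular connections}\\ \text{over $\lau Rx$.}\end{array}
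\]
The modules involved are not required to be flat.

For $R=C$, these statements go back to Manin \cite{Ma} and Deligne \cite[15.28--36]{Del}. In \cite{HdST}, that case is treated first, using normal forms, shearing, and Deligne's tensor product of abelian categories. Following the method of \cite{HdS}, the authors then construct preferred logarithmic models over each $R/\gr^{k+1}$ and take their limit. Since $\lau Rx$ need not be $\gr$-adically complete, comparing this limit with the original connection is delicate. It calls for a uniform bound on poles and a theorem on fibrewise flatness, and $(**)$ requires Grothendieck's existence theorem as well. The sequel \cite{HdSTT} combines $(**)$ with Popescu approximation to treat Henselian local domains with residue field $C$. It covers $R$-flat connections when $R$ is a G-ring, and all connections when $R$ is a discrete valuation ring; general noetherian local rings are named there as a further goal. We know of no proof of $(*)$ or $(**)$ in the stated generality which is independent of \cite{HdST}.

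Here no connection is reconstructed from its truncations, and the case $R=C$ is not an input. Call an element of a connection $(M,\na)$ \emph{finite} if it is killed by $p(\na)$ for some monic $p\in R[T]$, and let $M^\fin$ be the set of such elements. The inverse of $(**)$ is $M\mapsto M^\fin$, and $(*)$ is
\[
M\longmapsto M^\fin/(x-1)M^\fin,
\]
with $1\in\ZZ$ acting through an exponential of $\na$. Our proof of $(**)$ applies to \emph{every noetherian local $\QQ$-algebra}, so it also yields the equivalences in \cite[Theorem 1.1]{HdSTT}.

We now describe the sections in turn. Section \ref{s.def} fixes the definitions and characterizes regular-singular connections on $\PP^1_R\smallsetminus\{0,\infty\}$ by their finite vectors. Section \ref{s.formal} contains the key step, Proposition \ref{generation}: a formal regular-singular connection is generated by its finite vectors. The argument applies to any logarithmic model, whatever its exponents, and this is what makes shearing and flatness unnecessary. In Section \ref{s.global} we check that restriction creates no new finite vectors, and $(**)$ follows (Theorem \ref{restriction}). Completeness of $R$ enters only in Section \ref{s.rep}, where it serves to decompose and exponentiate endomorphisms of finite $R$-modules. This gives $(*)$ (Theorem \ref{main}).

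We close by recording what is borrowed. Over a field, Deligne proves $(**)$ by constructing an inverse \cite[15.28--36]{Del}; see also \cite{Ka}. As we recall it, his inverse already consists of finite vectors, and we claim no novelty for that idea, which also has a well-known counterpart in \cite{Sen}. The fibre at $x=1$ is Deligne's tangential fibre functor. Lemma \ref{tail} is a form of the classical recursion for power series solutions \cite[Section 5]{Wa}. Lemma \ref{criterion} and Proposition \ref{euler} adapt to $R$ the argument given over $C$ in \cite[Proposition 6.5]{HdST}. Lemmas \ref{jordan} and \ref{alpha} correspond to Corollary 8.13 and Lemma 5.8 of \cite{HdST}, and are proved again below. The new contribution is the direct control of finite vectors over a local ring, in Propositions \ref{generation} and \ref{nonew}.

\subsection*{Notation and conventions}
\begin{enumerate}
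\item $R$ is a commutative noetherian ring; further hypotheses are stated at the start of each section. A finite module is a finitely generated one.
\item We write $R[x^\pm]=R[x,x^{-1}]$ and $\lau Rx=\pos Rx[x^{-1}]$. These rings, like $\pos Rx$, are noetherian and carry the derivation $\vt=x\,d/dx$. So does the structure sheaf of the projective line $\PP_R$.
\item $\Rep_R(\ZZ)$ is the tensor category of finite $R$-modules equipped with an automorphism.
\item Besides Nakayama's Lemma, we use three facts about a finite module \cite[Theorems 2.1, 2.4 and 8.7]{Mat}. Each endomorphism is killed by a monic polynomial (Cayley--Hamilton). Each surjective endomorphism is bijective. If the ring is noetherian and $I$-adically complete, then the module is $I$-adically complete. Here ``complete'' includes ``separated''.
\end{enumerate}

\section{Definitions and first properties of finite vectors}\label{s.def}

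In this section $R$ is any noetherian ring. The categories below are those of \cite{HdST}.

\begin{dfn}
Let $B$ be $\lau Rx$ or $R[x^\pm]$. A \emph{connection} over $B$ is a finite $B$-module $M$ with an $R$-linear map $\na:M\to M$ such that $\na(fm)=\vt(f)m+f\na(m)$. Arrows are $B$-linear maps commuting with $\na$. The tensor product is $M\ot_BM'$ with the operator $\na\ot1+1\ot\na'$. A submodule is \emph{stable} if $\na$ maps it into itself.
\begin{enumerate}
\item A connection $M$ over $\lau Rx$ is \emph{regular-singular} if it has a \emph{model}, that is, a stable finite $\pos Rx$-submodule $\cm$ with $\cm[x^{-1}]=M$.
\item A connection $E$ over $R[x^\pm]$ is \emph{regular-singular} if it is the restriction of a coherent sheaf $\ce$ on $\PP_R$ carrying an $R$-linear map $\na:\ce\to\ce$ which satisfies the same Leibniz rule.
\end{enumerate}
The resulting full subcategories are $\mcrs(\lau Rx/R)$ and $\mcrs(R[x^\pm]/R)$.
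\end{dfn}

In \cite{HdST} a model may have $x$-torsion; replacing it by its image in $M$ gives a model in our sense. Note that a subconnection $K$ of $M\in\mcrs(\lau Rx/R)$ is regular-singular: since $\pos Rx$ is noetherian, $K\cap\cm$ is a model of $K$.

In any connection, the Leibniz rule gives
\begin{equation}\label{shift}
p(\na)\,x^n=x^n\,p(\na+n)\qquad(p\in R[T],\ n\in\ZZ).
\end{equation}

\begin{dfn}
An element $m$ of a connection $M$ is a \emph{finite vector} if $p(\na)m=0$ for some monic $p\in R[T]$. The set of finite vectors is denoted by $M^\fin$.
\end{dfn}

By Cayley--Hamilton, $M^\fin$ is the union of the stable finite $R$-submodules of $M$. If $W$ and $W'$ are such submodules, so are $W+W'$ and $x^nW$. Hence the union is directed, and $M^\fin$ is a stable $R[x^\pm]$-submodule. Arrows send finite vectors to finite vectors.

\begin{lem}\label{criterion}
A connection $E$ over $R[x^\pm]$ is regular-singular if and only if it is generated over $R[x^\pm]$ by a stable finite $R$-submodule $W$. In that case $E=E^\fin$.
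\end{lem}

\begin{proof}
Given $W$, the stable submodules $R[x]W$ and $R[x^{-1}]W$ of $E$ define coherent sheaves on the two standard charts of $\PP_R$. They glue to the required $\ce$.

Conversely, let $\ce$ be given. As $\vt$ preserves $\co(n\infty)$, the sheaf $\ce\ot\co(n\infty)$ is another extension of $E$ of the same kind. By Serre's theorems \cite[II.5.17 and III.5.2]{Ha}, its global sections form a finite $R$-module and, for large $n$, generate it. Take for $W$ the image of this module in $E$.

The last assertion holds because $E^\fin$ is an $R[x^\pm]$-submodule containing $W$.
\end{proof}

With $E$ and $W$ as in the lemma, the $\pos Rx$-span of $1\ot W$ is a model of $\lau Rx\ot_{R[x^\pm]}E$. We thus have the \emph{restriction functor}
\[
\br:\mcrs(R[x^\pm]/R)\aro\mcrs(\lau Rx/R),\qquad E\longmapsto\lau Rx\ot_{R[x^\pm]}E.
\]
Both categories are closed under tensor products: take the image of $W\ot_RW'$, respectively of $\cm\ot_{\pos Rx}\cm'$. Being an extension of scalars, $\br$ is an $R$-linear tensor functor.

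\section{Finite vectors of formal connections}\label{s.formal}

In this section and the next, $(R,\gr)$ is a \emph{noetherian local $\QQ$-algebra}. This hypothesis is used only through the following lemma.

\begin{lem}\label{almostall}
Let $A$ be an endomorphism of a finite $R$-module $V$, and let $p\in R[T]$ be monic. Then $p(A+n)$ is bijective for all but finitely many $n\in\ZZ$.
\end{lem}

\begin{proof}
Let $\la_1,\ldots,\la_s$ be the eigenvalues of $A$ on $V/\gr V$, taken in an algebraic closure of $R/\gr$. Those of $p(A+n)$ are the $\bar p(\la_i+n)$, where $\bar p\ne0$ is the reduction of $p$. As $R/\gr$ has characteristic zero, they are all non-zero except for finitely many $n$. When they are, $p(A+n)$ is surjective by Nakayama's Lemma, hence bijective.
\end{proof}

\begin{lem}\label{tail}
Let $\cm$ be a model of $M\in\mcrs(\lau Rx/R)$, and let $p\in R[T]$ be monic. Then $p(\na):x^n\cm\to x^n\cm$ is bijective for all large $n$.
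\end{lem}

\begin{proof}
By \eqref{shift}, multiplication by $x^j$ identifies the action of $p(\na+j)$ on the finite $R$-module $\cm/x\cm$ with that of $p(\na)$ on $x^j\cm/x^{j+1}\cm$. If $n$ is large, Lemma \ref{almostall} shows that this action is bijective for all $j\ge n$. Then $p(\na)$ is bijective on each $x^n\cm/x^j\cm$, and therefore on their inverse limit, which is $x^n\cm$.
\end{proof}

We come to the key step.

\begin{prp}\label{generation}
Every $M\in\mcrs(\lau Rx/R)$ is generated over $\lau Rx$ by a stable finite $R$-submodule. In particular, $M^\fin=0$ implies $M=0$.
\end{prp}

\begin{proof}
Let $\cm$ be a model. Cayley--Hamilton, applied to $\cm/x\cm$, provides a monic $P\in R[T]$ with $P(\na)\cm\subset x\cm$. By \eqref{shift},
\begin{equation}\label{step}
P(\na-j)\,x^j\cm\subset x^{j+1}\cm\qquad(j\ge0).
\end{equation}
Using Lemma \ref{almostall}, choose $a\ge1$ such that $P(\na-j)$ is bijective on $\cm/x\cm$ for all $j\ge a$, and put
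\[
Q(T)=\prod_{0\le j<a}P(T-j).
\]
Using Lemma \ref{tail}, choose $b>a$ such that $Q(\na)$ is bijective on $x^b\cm$, and put
\[
S(T)=\prod_{a\le j<b}P(T-j).
\]
Let $N$ be the kernel of $Q(\na)$ on $\cm$. Applying \eqref{step} for $j=0,\ldots,b-1$, we get
\[
Q(\na)S(\na)\cm\subset x^b\cm=Q(\na)(x^b\cm),
\]
so that $S(\na)\cm\subset N+x^b\cm$. By the choice of $a$, the map $S(\na)$ is bijective on $\cm/x\cm$. Hence
\[
\cm=S(\na)\cm+x\cm=N+x\cm.
\]
By Nakayama's Lemma, finitely many elements of $N$ generate $\cm$ over $\pos Rx$. They are finite vectors, so they lie in a stable finite $R$-submodule.
\end{proof}

\section{Restriction of connections on $\PP_R\smallsetminus\{0,\infty\}$}\label{s.global}

We first show that a connection can be recovered from its restriction.

\begin{prp}\label{nonew}
For $E\in\mcrs(R[x^\pm]/R)$, the natural map $E\to\br(E)$ is injective and its image is $\br(E)^\fin$.
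\end{prp}

\begin{proof}
Take $W$ as in Lemma \ref{criterion} and put $L=R[x]W\subset E$. Let $M=\br(E)=\pos Rx\ot_{R[x]}E$, and let $\cm$ be the image of $\pos Rx\ot_{R[x]}L$ in $M$; this is a model. Each element of $E/x^nL$ is killed by a power of $x$, so the map
\[
E/x^nL\aro\pos Rx\ot_{R[x]}(E/x^nL)=M/x^n\cm
\]
is bijective for every $n$.

Fix a monic $p\in R[T]$. For large $n$, the map $p(\na)$ is bijective on $x^n\cm$ by Lemma \ref{tail}. It is also bijective on $x^nL$ for large $n$. Indeed, Lemma \ref{almostall} and \eqref{shift} then give $p(\na)x^jW=x^jW$ for all $j\ge n$. So $p(\na)$ is surjective, hence bijective, on each of the finite $R$-modules $x^nW+\cdots+x^jW$, whose union is $x^nL$.

For such an $n$, the Snake Lemma shows that the vertical arrows in the commutative square
\[
\begin{array}{ccc}
\Ker(p(\na)\mid E)&\aro&\Ker(p(\na)\mid M)\\
\big\downarrow&&\big\downarrow\\
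\Ker(p(\na)\mid E/x^nL)&\stackrel\sim\aro&\Ker(p(\na)\mid M/x^n\cm)
\end{array}
\]
are bijective. Hence so is the upper arrow. As $p$ is arbitrary, $E=E^\fin$ maps bijectively onto $M^\fin$.
\end{proof}

\begin{thm}\label{restriction}
For every noetherian local $\QQ$-algebra $R$, the functor
\[
\br:\mcrs(R[x^\pm]/R)\aro\mcrs(\lau Rx/R)
\]
is an equivalence of $R$-linear tensor categories, with inverse $M\mapsto M^\fin$.
\end{thm}

\begin{proof}
We identify $E$ with $\br(E)^\fin$ by Proposition \ref{nonew}.

\emph{Full faithfulness.} An arrow $\br(E)\to\br(F)$ preserves finite vectors. It is therefore the $\lau Rx$-linear extension of a unique arrow $E\to F$.

\emph{Essential surjectivity.} Given $M$, choose a stable finite $R$-submodule $W$ generating it (Proposition \ref{generation}). By Lemma \ref{criterion}, $E=R[x^\pm]W\subset M$ is regular-singular. The inclusion $E\subset M$ extends to a surjective arrow $\br(E)\to M$, whose kernel $K$ is regular-singular. We have
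\[
K^\fin=K\cap\br(E)^\fin=K\cap E=0,
\]
so $K=0$ by Proposition \ref{generation}.

Finally, Proposition \ref{nonew} applied to $E\ot F$ shows that the natural map $M^\fin\ot_{R[x^\pm]}N^\fin\to(M\ot N)^\fin$ is bijective for $M=\br(E)$ and $N=\br(F)$. Thus the inverse is a tensor functor too.
\end{proof}

The theorem does not extend to all noetherian $\QQ$-algebras.

\begin{counterex}
Let $R=\QQ[t]$, and let $M$ be free over $\lau Rx$ on $m_1,m_2$, with
\[
\na m_1=tm_1,\qquad\na m_2=\sum_{n\ge0}x^n\,m_1.
\]
It is regular-singular. Put $g=\sum_{n\ge0}x^n/(t+n)$. After extending scalars to $\lau{\QQ(t)}x$, the element $m_2'=m_2-gm_1$ is killed by $\na$. Suppose that
\[
um_1+vm_2=(u+vg)m_1+vm_2'\qquad(u,v\in\lau Rx)
\]
is killed by $p(\na)$, with $p$ monic. Then $p(\vt)v=0$ and $p(\vt+t)(u+vg)=0$, so $v=\sum_jv_j(t)x^j$ and $u+vg$ are Laurent polynomials. For large $n$, the coefficient $\sum_jv_j(t)/(t+n-j)$ of $x^n$ in $vg$ therefore lies in $\QQ[t]$. This forces $v_j(j-n)=0$ for all large $n$, so $v=0$. Thus $M^\fin$ does not generate $M$, and by Lemma \ref{criterion} the connection $M$ is not in the essential image of $\br$.
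\end{counterex}

\section{Connections and representations of $\ZZ$}\label{s.rep}

From now on, $C$ is an algebraically closed field of characteristic zero and $(R,\gr)$ is a \emph{complete noetherian local $C$-algebra with residue field $C$}. Finite $R$-modules carry the $\gr$-adic topology, for which all linear maps are continuous. We fix a set $\tau\subset C$ of representatives for $C/\ZZ$.

\subsection{Euler connections}
Let $\End_R$ be the category of pairs $(V,A)$, where $A$ is an endomorphism of a finite $R$-module $V$. For $\la\in C$, put
\[
\bG(A,\la)=\{v\in V\,:\,(A-\la)^nv\to0\text{ as }n\to\infty\}.
\]
Arrows of $\End_R$ respect these submodules.

\begin{lem}\label{jordan}
We have $V=\bigoplus_\la\bG(A,\la)$, and $\bG(A,\la)\ne0$ exactly when $\la$ is an eigenvalue of $A$ on $V/\gr V$.
\end{lem}

\begin{proof}
Each $V/\gr^kV$, with $k\ge1$, has finite dimension over $C$, so it is the direct sum of its generalized eigenspaces. By Nakayama's Lemma, $A-\la$ is surjective on $V/\gr^kV$ if and only if it is surjective on $V/\gr V$. The finite set of eigenvalues is thus independent of $k$. Now take the limit over $k$. The limit of the generalized $\la$-eigenspaces, whose transition maps are surjective, is $\bG(A,\la)$.
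\end{proof}

Let $\End_R^\tau$ be the full subcategory of pairs with $\bG(A,\la)=0$ for $\la\notin\tau$. The \emph{Euler connection} $\eul(V,A)$ is $R[x^\pm]\ot_RV$ with $\na=\vt\ot1+1\ot A$. It is regular-singular by Lemma \ref{criterion}.

\begin{prp}\label{euler}
The functor $\eul:\End_R^\tau\to\mcrs(R[x^\pm]/R)$ is an equivalence.
\end{prp}

\begin{proof}
A regular-singular $E$ is the directed union of its stable finite $R$-submodules $W$. Put $E_\la=\bigcup_W\bG(\na|_W,\la)$. By Lemma \ref{jordan} we have $E=\bigoplus_{\la\in C}E_\la$, functorially in $E$. Multiplication by $x^n$ is an isomorphism
\begin{equation}\label{mult}
(W,\na+n)\stackrel\sim\aro(x^nW,\na),
\end{equation}
so $x^nE_\la=E_{\la+n}$. Setting $E_\tau=\bigoplus_{\la\in\tau}E_\la$, we obtain
\[
E=\bigoplus_{n\in\ZZ}x^nE_\tau.
\]
In particular $E_\tau\simeq E/(x-1)E$ is finite over $R$. Hence $(E_\tau,\na)$ belongs to $\End_R^\tau$, and $\eul(E_\tau,\na)\simeq E$ naturally.

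Conversely, let $E=\eul(V,A)$ with $(V,A)\in\End_R^\tau$. Then $E$ is the direct sum of the submodules $x^n\ot\bG(A,\la)\subset E_{\la+n}$, for $n\in\ZZ$ and $\la\in\tau$. Thus $E_\tau=1\ot V$.
\end{proof}

\subsection{The exponential}
We need a substitute for the function $\la\mapsto e^{2\pi i\la}$.

\begin{lem}\label{alpha}
There is a surjective homomorphism $\alpha:C\to C^\times$ with kernel $\ZZ$.
\end{lem}

\begin{proof}
The groups $C/\ZZ$ and $C^\times$ are divisible, with torsion subgroups isomorphic to $\QQ/\ZZ$. So each is the direct sum of $\QQ/\ZZ$ and a $\QQ$-vector space. Both spaces have infinite dimension, since $C\supset\overline\QQ$ and the prime numbers are multiplicatively independent. The dimension of each therefore equals its cardinality, which is that of $C$ because $\QQ/\ZZ$ is countable. Hence $C/\ZZ\simeq C^\times$.
\end{proof}

Fix such an $\alpha$. Call an endomorphism $N$ of a finite $R$-module $V$ \emph{topologically nilpotent} if it is nilpotent on every $V/\gr^kV$. The series $\exp(N)-1$ and $\log(1+N)$ then converge to topologically nilpotent endomorphisms, and these two operations are inverse to each other. If $N$ and $N'$ are topologically nilpotent and commute, then $N+N'$ is topologically nilpotent and $\exp(N+N')=\exp(N)\exp(N')$. All of this is checked modulo $\gr^k$, where the series are finite sums.

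For $(V,A)\in\End_R$, the map $A-\la$ is topologically nilpotent on the direct summand $\bG(A,\la)$. We can therefore define an automorphism $\be(A)$ of $V$ by
\[
\be(A)=\alpha(\la)\exp(A-\la)\quad\text{on }\bG(A,\la).
\]

\begin{lem}\label{exp}
Let $(V,A)$ and $(V',A')$ be objects of $\End_R$.
\begin{enumerate}
\item Every arrow $\varphi:(V,A)\to(V',A')$ satisfies $\varphi\,\be(A)=\be(A')\,\varphi$.
\item $\be(A+n)=\be(A)$ for $n\in\ZZ$.
\item $\be(A\ot1+1\ot A')=\be(A)\ot\be(A')$ on $V\ot_RV'$.
\item The functor $\End_R^\tau\to\Rep_R(\ZZ)$ given by $(V,A)\mapsto(V,\be(A))$ is an isomorphism of categories.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from the continuity of $\varphi$, and (2) from $\alpha(n)=1$. For (3), we may pass to direct summands and suppose that $A=\la+N$ and $A'=\la'+N'$, with $N$ and $N'$ topologically nilpotent. Both sides then equal $\alpha(\la+\la')\exp(N\ot1+1\ot N')$.

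For (4), let $U$ be an automorphism of $V$. As $\alpha:\tau\to C^\times$ is bijective, Lemma \ref{jordan} gives $V=\bigoplus_{\la\in\tau}\bG(U,\alpha(\la))$. Put
\[
\ell(U)=\la+\log\bigl(\alpha(\la)^{-1}U\bigr)\quad\text{on }\bG(U,\alpha(\la)).
\]
For $\la\in\tau$ and $(V,A)\in\End_R^\tau$, we have inclusions
\[
\bG(U,\alpha(\la))\subset\bG(\ell(U),\la),\qquad\bG(A,\la)\subset\bG(\be(A),\alpha(\la)).
\]
They are equalities, because in each case the left-hand sides span $V$ and the right-hand sides are in direct sum. Hence $(V,\ell(U))\in\End_R^\tau$, and $\ell$ is inverse to $\be$. As in (1), $\ell$ is compatible with arrows.
\end{proof}

\subsection{Conclusions}
Let $E\in\mcrs(R[x^\pm]/R)$. By Lemma \ref{exp}(1), the automorphisms $\be(\na|_W)$ of the stable finite $R$-submodules $W$ glue to an automorphism $\mu_E$ of $E$, which is natural in $E$. Parts (1) and (2) of the same lemma, applied to \eqref{mult}, show that $\mu_E$ is $R[x^\pm]$-linear. It thus acts on the fibre at $x=1$, and we obtain an $R$-linear functor
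\[
\omega:\mcrs(R[x^\pm]/R)\aro\Rep_R(\ZZ),\qquad E\longmapsto\bigl(E/(x-1)E,\ \mu_E\bigr).
\]
It depends on $\alpha$, but not on $\tau$.

\begin{thm}\label{main}
The functor
\[
\mcrs(\lau Rx/R)\aro\Rep_R(\ZZ),\qquad M\longmapsto\omega(M^\fin),
\]
is an equivalence of $R$-linear tensor categories.
\end{thm}

\begin{proof}
By Theorem \ref{restriction}, it is enough to treat $\omega$. The map $v\mapsto1\ot v$ gives a natural isomorphism $(V,\be(A))\simeq\omega(\eul(V,A))$. So $\omega$ is an equivalence by Proposition \ref{euler} and Lemma \ref{exp}(4).

On underlying modules, $\omega$ is extension of scalars along $R[x^\pm]\to R$, $x\mapsto1$, which is a tensor functor. It remains to see that its structural isomorphisms are equivariant. For the unit object this is the equality $\be(0)=1$. Let $W\subset E$ and $W'\subset E'$ be stable finite $R$-submodules. Parts (1) and (3) of Lemma \ref{exp}, applied to the map from $W\ot_RW'$ onto its image in $E\ot E'$, give
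\[
\mu_{E\ot E'}(w\ot w')=\mu_E(w)\ot\mu_{E'}(w')\qquad(w\in W,\ w'\in W').
\]
Hence $\mu_{E\ot E'}=\mu_E\ot\mu_{E'}$, as required.
\end{proof}

This completes the proofs of $(*)$ and $(**)$. The two statements from which \cite{HdST} derives $(*)$, namely its Theorems 9.1 and 9.6, now come out as consequences. Write $R_k=R/\gr^{k+1}$.

\begin{cor}\label{truncation}
\begin{enumerate}
\item Every $M\in\mcrs(\lau Rx/R)$ has a model of the form $(\pos Rx\ot_RV,\ \vt\ot1+1\ot A)$ with $(V,A)\in\End_R^\tau$.
\item The functor $M\mapsto(R_k\ot_RM)_k$ is an equivalence from $\mcrs(\lau Rx/R)$ to the category of sequences of objects $M_k\in\mcrs(\lau{R_k}x/R_k)$ equipped with isomorphisms $R_k\ot_{R_{k+1}}M_{k+1}\simeq M_k$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{restriction} and Proposition \ref{euler}, the functor $(V,A)\mapsto\lau Rx\ot_RV$ is an equivalence from $\End_R^\tau$ to $\mcrs(\lau Rx/R)$. This gives (1). The same holds over each $R_k$, and these functors commute with reduction. So (2) reduces to its analogue for $\End^\tau_R$. That analogue holds because finite $R$-modules are equivalent to compatible sequences of finite $R_k$-modules \cite[$0_{\rm I}$, 7.2.9]{EGA}, and because the condition defining $\End_R^\tau$ depends only on $V/\gr V$.
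\end{proof}

\begin{rmk}
In \cite[Corollary 9.7]{HdST}, the equivalence $(*)$ is presented as truncation followed by the equivalence over $C$, the latter being applied to regular-singular connections over $\lau Cx$ with an action of $R_k$. Such objects are the same as those of $\mcrs(\lau{R_k}x/R_k)$: we have $\lau{R_k}x=R_k\ot_C\lau Cx$, and a model $\cm$ over $\pos Cx$ yields the model $R_k\cm$ over $\pos{R_k}x$. Hence Corollary \ref{truncation}(2), together with Theorem \ref{main} for $R=C$, gives that formulation as well.
\end{rmk}

\end{document}
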